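\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand\RR{{\mathbb R}}
\newcommand\Ff{{\mathcal F}}
\newcommand\Nn{{\mathcal N}}
\newcommand\Qq{{\mathcal Q}}
\newcommand\Tt{{\mathcal T}}
\newcommand\Uu{{\mathcal U}}
\newcommand\Vv{{\mathcal V}}
\newcommand\Ww{{\mathcal W}}
\newcommand\tp{^{\mathsf T}}
\newcommand\formal{\mathrm{formal}}
\newcommand\ph{\mathrm{ph}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Scal}{Scal}
\newcommand{\define}[1]{{\bf #1}}

\title{Schr\"odinger's equation for the Feynman diagrams\\ of an arbitrary regular Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

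\begin{document}
\maketitle

\begin{abstract}
We prove that the Feynman-diagram expansion about a classical path solves a Schr\"odinger equation for every Lagrangian $L$ with invertible velocity Hessian. The Hamiltonian is the Weyl quantization of a formal Fourier transform of $L$, taken with Planck constant $\hbar\,\delta(0)$. Exactly one local measure cancels the ultraviolet divergences. For convex superlinear $L$, it is independent of $\hbar$ only if $L$ is quadratic in the velocity. These results answer three questions of Johnson-Freyd. We then attach to any regular Lagrangian on any manifold a canonical, finite, coordinate-independent series. We show that the diagrams give the asymptotics of the true evolution to all orders, along degenerate as well as nondegenerate paths and without growth conditions.

\noindent\emph{Key words:} Feynman diagrams, formal path integrals, ultraviolet divergences, Weyl quantization, semiclassical asymptotics\\
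\emph{MSC2020:} 81T18, 81S40, 81Q20
\end{abstract}

\section{Introduction}

Our aim is to find the Schr\"odinger equation solved by the Feynman diagrams of a general Lagrangian, and to prove that these diagrams describe the quantum evolution. Johnson-Freyd \cite{JF1} treated $L=\frac12|v|^2+B(q)\cdot v-C(q)$ on $\RR^n$. To each nondegenerate classical path $\gamma$ he attached a series $U_\gamma$ of convergent integrals, and he proved that it is a formal solution of Schr\"odinger's equation. For other Lagrangians the diagrams contain powers of $\delta(0)$. In \cite{JF2} he showed that these cancel when $L$ is quadratic in $v$ and its velocity Hessian has constant determinant. He stated that the argument of \cite{JF1} carries over to that case, and he left three questions open. What do the divergences measure? Can a choice of measure, perhaps depending on the velocities, remove them? Does $U_\gamma$ solve a Schr\"odinger equation when $L$ is not quadratic?

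We answer all three. Let $L(\tau,v,q)$ be smooth with $\partial_v^2L$ invertible, and put $\epsilon=i\hbar\,\delta(0)$. Our main theorem says that $U_\gamma$ solves Schr\"odinger's equation for the Weyl quantization of
\[
 \epsilon\log\int^{\formal} e^{(p\cdot v-L(\tau,v,q))/\epsilon}\,dv ,
\]
where the integral is $n$-dimensional and suitably normalized. The leading term is the classical Hamiltonian. So the divergences measure the difference between a Fourier transform and a Legendre transform. There is a unique measure that removes them, and in general it depends both on $v$ and on $\epsilon$. We also remove the other restrictions of \cite{JF1}: the configuration space may be any manifold, the path may be degenerate, and the series is compared with the actual propagator.

Several ingredients have a long history. The expansion about a classical path is due to DeWitt-Morette \cite{DWM}; see \cite{Fel} for recent high-order computations with a potential. Berezin \cite{Ber} related midpoint time slicing to Weyl ordering, and Mizrahi \cite{Miz} considered semiclassical expansions for general Hamiltonians. The first factor of our measure is that of Lee and Yang \cite{LY}; non-quadratic actions are discussed in \cite{Cah}. Diagrams with velocity vertices require a rule for multiplying distributions. We use the rule that de Boer, Peeters, Skenderis and van Nieuwenhuizen \cite{BPSN} derived, following DeWitt, for the short-time expansion of a Riemannian sigma model. The accompanying $\hbar^2$ counterterm is also known in that case \cite{GJ,BPSN}. The WKB form of the propagator goes back to Maslov \cite{MF}, and we use the wave-packet method of Hagedorn and of Combescure and Robert \cite{Hag,CR} to identify its coefficients with diagrams. What is new here is the summation of all the divergences for an arbitrary Lagrangian about an arbitrary path, together with the classification of measures and the canonical construction that follow from it.

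Our theorems concern this one rule, which we prove to be the continuum limit of time slicing. We make no claim about other regularizations, such as those of \cite{KC,BCN}, or about summability in $\hbar$.

Section~\ref{statements} contains the definitions and results, and Section~\ref{lemmas} proves two lemmas of classical mechanics. The main theorem is proved in Section~\ref{mainproof}. Sections~\ref{divproof}, \ref{sliceproof} and~\ref{asympproof} treat the divergences, the continuum limit, and the true evolution on manifolds.

\section{Statements of the definitions and results}\label{statements}

\subsection{Preliminaries}

We write $\kappa=i\hbar$. A real parameter $\Lambda$ will stand for $\delta(0)$, and $\epsilon=\kappa\Lambda$. Heaviside's function has $\Theta(0)=\frac12$. Points of phase space are $z=(q,p)$, tangent vectors are $\zeta=(\xi,\eta)$, and $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The symbol $\int^\formal$ denotes the stationary phase series at a nondegenerate critical point, normalized by $\int^\formal e^{-Q(x,x)/2\kappa}\,dx=|\det Q|^{-1/2}$.

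\begin{defn}
A smooth real function $L(\tau,v,q)$ on an open subset of $\RR\times\RR^{2n}$ is a \define{regular Lagrangian} if $a=\partial_v^2L$ is invertible. Then $\tau$, $q$ and $p=\partial_vL$ are local coordinates, and $H=p\cdot v-L$ is the \define{Hamiltonian}. A \define{classical path} $\gamma:[0,t]\to\RR^n$ is a solution of the Euler--Lagrange equation. Its lift $z(\tau)=(q(\tau),p(\tau))$ solves $\dot z=JH'$, where primes denote derivatives in $z$. A \define{Jacobi field} is a solution of $\dot\zeta=JH''\zeta$ along $\gamma$. The symplectic matrix $M(\tau,\sigma)$ sends the value of a Jacobi field at time $\sigma$ to its value at time $\tau$.
\end{defn}

Nothing will depend on the initial time being $0$. To include paths with conjugate endpoints, we allow two kinds of initial condition.

\begin{defn}
For the \define{Dirichlet condition}, set $(y,y^*)=(q(0),p(0))$ and $f_y=0$. For the \define{Robin condition} with symmetric matrix $A$, set
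\[
(y,y^*)=\bigl(p(0)-Aq(0),\,-q(0)\bigr),\qquad f_y(q)=y\cdot q+\tfrac12q\cdot Aq .
\]
In both cases $(y,y^*)$ are linear symplectic coordinates of $z(0)$. Let $\ell$ be the Lagrangian subspace $\{y=0\}$. The path is \define{nondegenerate} if no nonzero Jacobi field has $\zeta(0)\in\ell$ and $\xi(t)=0$.
\end{defn}

Every classical path is nondegenerate for some Robin condition. Indeed, the graphs of symmetric matrices form an open set of Lagrangian subspaces, and the Lagrangian subspaces transverse to a given one are dense.

By the inverse function theorem, a nondegenerate path lies in a smooth family parameterized by $t$ and $w=(y,q_1)$, where $q_1=q(t)$. Define
\begin{equation}\label{Sdef}
 S(t,w)=f_y\bigl(q(0)\bigr)+\int_0^t(p\cdot\dot q-H)\,d\tau,\qquad
 \rho=\bigl|\det\partial_y\partial_{q_1}S\bigr|^{1/2}.
\end{equation}
Primes on $S$ denote derivatives in $w$. As usual $S'=(-y^*,p(t))$, so that $\rho^{-2}=|\det\partial q_1/\partial y^*|$. The columns of $X(\tau)=\partial z(\tau)/\partial q_1$ and of $Y(\tau)=M(\tau,t)\binom01$ are Jacobi fields. Set
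\begin{equation}\label{Gdef}
 G(\tau,\sigma)=-\Theta(\tau-\sigma)\,Y(\tau)X(\sigma)\tp-\Theta(\sigma-\tau)\,X(\tau)Y(\sigma)\tp .
\end{equation}
Let $b=\partial_q\partial_vL$, and let $R(\tau)$ be the map $(\xi,\eta)\mapsto(\xi,u)$ with $u=a^{-1}(\eta-b\xi)$. It is the differential of $(q,p)\mapsto(q,v)$.

\begin{lemma}\label{Glemma}
(i) For piecewise continuous $f$, the function $\zeta(\tau)=\int_0^tG(\tau,\sigma)f(\sigma)\,d\sigma$ is the unique solution of $\dot\zeta=JH''\zeta+Jf$ with $\zeta(0)\in\ell$ and $\xi(t)=0$.

(ii) The upper left block $G_0$ of $G$ is the Green's function of the Hessian of the Lagrangian action. As distributions,
\begin{equation}\label{edge}
 \begin{pmatrix}G_0&\partial_\sigma G_0\\ \partial_\tau G_0&\partial_\tau\partial_\sigma G_0\end{pmatrix}
 =R(\tau)\,G(\tau,\sigma)\,R(\sigma)\tp+\delta(\tau-\sigma)\begin{pmatrix}0&0\\0&a^{-1}\end{pmatrix}.
\end{equation}
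\end{lemma}

For $x=(x_0,x_1)\in\RR^{2n}$, let $m(\tau)=\frac{\partial z(\tau)}{\partial w}\,x$ be the Jacobi field with boundary values $x$.

\begin{lemma}\label{Dlemma}
Let $\partial$ be the derivative in one coordinate of $w$. Put $\phi=\partial z$ and $T=H'''(\phi,\cdot,\cdot)$. Then
\begin{align*}
 \partial G(\tau,\sigma)&=\int_0^tG(\tau,s)T(s)G(s,\sigma)\,ds, &
 \partial m(\tau)&=\int_0^tG(\tau,s)T(s)m(s)\,ds,\\
 \partial S''(x,x)&=-\int_0^tT(m,m)\,ds, &
 \partial\log\rho&=\frac12\int_0^t\tr\bigl(T(s)G(s,s)\bigr)\,ds .
\end{align*}
\end{lemma}

\begin{defn}
A \define{correction} of $L=L_0$ is a formal series $L_\kappa=\sum_{j\ge0}\kappa^jL_j$ whose coefficients are real, smooth, and polynomial in $\Lambda$. Corrections $H_\kappa=\sum_{j\geq 0}\kappa^jH_j$ of $H=H_0$ are defined in the same way. The \define{Weyl operator} $\hat H_\kappa$ acts on $U=e^{-S/\kappa}\sum_j\kappa^ju_j$ by
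\begin{equation}\label{Weyl}
 (\hat H_\kappa U)(q)=\sum_\alpha\frac{\partial_z^\alpha H_\kappa(t,q,p)}{\alpha!}\;
 \hat\zeta^\alpha\Bigl[e^{p\cdot x_1/\kappa}\,U(q+x_1)\Bigr]_{x_1=0},\qquad p=\partial_qS(q).
\end{equation}
Here $\hat\zeta=(x_1,-\kappa\partial_{x_1})$, and $\hat\zeta^\alpha$ is the symmetrized monomial.
\end{defn}

The term indexed by $\alpha$ is $e^{-S/\kappa}O(\kappa^{|\alpha|/2})$, so \eqref{Weyl} converges as a formal series. It is the usual expansion of a Weyl-quantized operator on a WKB function. When $H_\kappa$ is polynomial in $p$, it is the usual differential operator.

\subsection{Feynman diagrams and the main theorem}

\begin{defn}
A \define{Feynman diagram} is a finite graph in which every vertex has a \define{weight} $j\in\{0,1,2,\dots\}$. Self-loops and parallel edges are allowed. Vertices of weight $0$ must have valence at least three, and the others may have any valence, including zero. Automorphisms act on vertices and half-edges and preserve weights. For a connected diagram $\Gamma$, let $\lambda(\Gamma)$ be its first Betti number. Its \define{order} $o(\Gamma)$ is $\lambda(\Gamma)$ plus the sum of the weights.
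\end{defn}

There are finitely many connected diagrams of each order.

\begin{defn}\label{rules}
The \define{value} $\Ff_\gamma(\Gamma)$ is computed as follows. Give each vertex a time and each half-edge one of the $2n$ indices of $(q,v)$. A vertex of weight $j$ contributes the corresponding partial derivative of $-L_j$ along $\gamma$. An edge contributes the corresponding entry of \eqref{edge}. Sum over the indices, and expand every edge into the two summands of \eqref{edge}.

In each resulting term, consider the subgraph formed by all the vertices and by the edges that carry a $\delta$-function. Its connected components are the \define{clusters}. Place all vertices of a cluster $K$ at the same time, replace its $\delta$-functions by $\Lambda^{\lambda(K)}$, and replace every $\Theta(0)$ by $\frac12$. Finally, integrate over one time in $[0,t]$ for each cluster.
\end{defn}

Thus $\Ff_\gamma(\Gamma)$ is a polynomial in $\Lambda$ whose coefficients are integrals of bounded functions. The half-edges with a velocity index are the marked half-edges of \cite{JF1}. Set
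\begin{equation}\label{Vdef}
 V_\gamma=-S+\kappa\log\rho-\frac\epsilon2\int_0^t\log|\det a|\,d\tau
 +\sum_{\Gamma\text{ connected}}\frac{\kappa^{o(\Gamma)}\Ff_\gamma(\Gamma)}{|\Aut\Gamma|},
 \qquad U_\gamma=e^{V_\gamma/\kappa}.
\end{equation}
The third term is the divergent part of the functional determinant. It is zero in the setting of \cite{JF1}.

\begin{defn}
Let $\Ff_0(K)$ be the number obtained from a diagram $K$ by placing $-\partial_v^kL_j$ at each $k$-valent vertex of weight $j$, placing $a^{-1}$ on each edge, and contracting indices. The \define{transform} of $L_\kappa$ is the following correction of $H$:
\begin{equation}\label{Hdef}
 H_\kappa=H-\frac\epsilon2\log|\det a|+\sum_{K\text{ connected}}\frac{\kappa^{o(K)}\Lambda^{\lambda(K)}\Ff_0(K)}{|\Aut K|}.
\end{equation}
\end{defn}

For $\Lambda>0$, equation \eqref{Hdef} is the diagrammatic form of
\begin{equation}\label{Fourier}
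 e^{H_\kappa/\epsilon}=\Lambda^{-n/2}\int^\formal e^{(p\cdot v-L_\kappa)/\epsilon}\,dv .
\end{equation}

\begin{thm}[Schr\"odinger's equation]\label{MainThm}
Let $L$ be a regular Lagrangian, $L_\kappa$ a correction of it (for instance $L$ itself), and $H_\kappa$ the transform of $L_\kappa$. Let $\gamma$ be a classical path that is nondegenerate for a Dirichlet or Robin condition. Then for every $\Lambda$,
\[ i\hbar\,\frac{\partial U_\gamma}{\partial t}=\hat H_\kappa U_\gamma \]
as formal series in $\hbar$, where $\hat H_\kappa$ acts on $q_1$.
\end{thm}

For $L_\kappa=\frac12|v|^2+B\cdot v-C$, every $\Ff_0(K)$ vanishes and $H_\kappa=\frac12|p-B|^2+C$. With the Dirichlet condition this is the main theorem of \cite{JF1}. For general $L_\kappa=L$ with $n=1$, the Hamiltonian begins
\[
 H_\kappa=H-\frac\epsilon2\log|a|+\epsilon^2\left(\frac{5(\partial_va)^2}{24a^3}-\frac{\partial_v^2a}{8a^2}\right)+\cdots .
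\]

\subsection{Divergences and measures}

A \define{measure} is a series $\mu=\mu_0(1+\epsilon\mu_1+\epsilon^2\mu_2+\cdots)$ of functions of $(\tau,v,q)$, with $\mu_0>0$. Inserting $\prod_\tau\mu$ into the path integral means using $L_\kappa=L-\epsilon\log\mu$. We call a correction $L_\kappa$ \define{finite} if $V_\gamma$ is independent of $\Lambda$ for all nondegenerate paths, with any initial time.

\begin{thm}[The divergences]\label{DivThm}
Let $L$ be a regular Lagrangian.
\begin{enumerate}
\item[(i)] The transform is a bijection from the corrections of $L$ to the corrections of $H$.
\item[(ii)] $L_\kappa$ is finite if and only if $H_\kappa$ is independent of $\Lambda$.
\item[(iii)] Exactly one measure $\mu$ is finite, and for it $H_\kappa=H$. Write $L_{ijk},\dots$ for velocity derivatives, and contract repeated indices with $a^{-1}$. Then
\begin{equation}\label{mu}
 \mu_0=|\det a|^{1/2},\qquad \mu_1=\tfrac16L_{ijk}L_{ijk}-\tfrac18L_{iijj}.
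\end{equation}
\item[(iv)] Suppose that $L$ is defined for all $v\in\RR^n$ and that $a$ is positive definite. Then this $\mu$ is independent of $v$ if and only if $L$ is a quadratic polynomial in $v$.
\item[(v)] Suppose in addition that $L/|v|\to\infty$ as $|v|\to\infty$. Then this $\mu$ is independent of $\epsilon$ if and only if $L$ is a quadratic polynomial in $v$.
\end{enumerate}
\end{thm}

Some global hypotheses are needed. For $L=v_1v_2+f(v_1)$ we have $\mu=1$, because $(a^{-1})^{11}=0$. For $L=1/v$ on $v>0$ we have $\mu=\mu_0$, by the formula for the inverse Gaussian distribution. Part (v) is a rigidity theorem for exact saddlepoint approximations. These were classified in dimension one by Daniels \cite{Dan}, and Kontsevich and Odesskii \cite{KO} study the local problem, with a general amplitude, in all dimensions. When $n=1$ the growth condition in (v) is unnecessary, since $\mu_1=0$ says that $a^{-1/3}$ is affine in $v$. We do not know whether it is necessary when $n\ge2$.

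The next theorem justifies Definition~\ref{rules}. Put $\Lambda=N/t$ and $\tau_j=(j-\frac12)t/N$, fix $q^0=y$ and $q^N=q_1$, and define
\begin{equation}\label{sliced}
 U^N=\Lambda^{nN/2}\int^\formal\exp\Bigl(-\frac1\epsilon\sum_{j=1}^N L_\kappa\bigl(\tau_j,\ \Lambda(q^j-q^{j-1}),\ \tfrac12(q^j+q^{j-1})\bigr)\Bigr)\,dq^1\cdots dq^{N-1}.
\end{equation}

\begin{thm}[The continuum limit]\label{SliceThm}
Let $L_\kappa$ be finite and let $\gamma$ be nondegenerate for the Dirichlet condition. For large $N$, the integral \eqref{sliced} has a nondegenerate critical point approximating $\gamma$. At this critical point, $\kappa\log U^N\to V_\gamma$ coefficient by coefficient as $N\to\infty$.
\end{thm}

\subsection{Manifolds and the true evolution}

Now let $L$ be a regular Lagrangian on a manifold $\Nn$. A \define{moving chart} is a chart that depends smoothly on time. Every path lies in a single moving chart, obtained from the exponential map of any metric and a frame along the path. In such a chart $L$ is a time-dependent Lagrangian on an open set of $\RR^n$.

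We let operators act on half-densities, and recall the change of variables for Weyl symbols \cite[Chapter 9]{Zw}. Under $\tilde q=\vartheta(\tau,q)$, after identifying cotangent bundles, $\kappa\partial_\tau-\hat H_\kappa$ becomes the operator of the same form with Hamiltonian
\begin{equation}\label{change}
 H_\kappa+\sum_{k\ge2}\kappa^kD_kH_\kappa+\tilde p\cdot\partial_\tau\vartheta .
\end{equation}
The $D_k$ are differential operators whose coefficients depend smoothly on finite jets of $\vartheta(\tau,\cdot)$. They vanish for affine changes, and they annihilate symbols linear in $p$. The last term is also the change in the classical Hamiltonian.

A \define{quantization} of $L$ assigns to each moving chart a correction $H_\kappa$ independent of $\Lambda$, compatibly with \eqref{change}. By Theorem~\ref{DivThm} it determines a finite $L_\kappa$ in each moving chart, and hence a series $U_\gamma$.

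\begin{thm}[Coordinate independence]\label{MfdThm}
(i) For any quantization and the Dirichlet condition, $U_\gamma$ is independent of the moving chart, as a half-density in the two endpoints. For a Robin condition the same holds, as a half-density in $q_1$, among moving charts that agree at time $0$.

(ii) Every regular Lagrangian has a canonical quantization, depending on no choices. If $L=\frac12g(v,v)+B(v)-C$ for a metric $g$ with scalar curvature $\Scal$, it is
\[ \tfrac12(-i\hbar\,d-B)^*(-i\hbar\,d-B)+C+\tfrac18\hbar^2\Scal .\]
\end{thm}

The coefficient $\frac18$ agrees with the one found by dimensional regularization \cite{BCN}. The correction terms cannot be omitted in (i), even in flat space; see Section~\ref{canonical}.

Finally, let $\hbar>0$ be real, and fix a quantization and a classical path $\gamma$. Let $P(\tau)$ be a smooth family of properly supported semiclassical pseudodifferential operators on $\Nn$, for example differential operators, whose full symbol near the lift of $\gamma$ is the given quantization. A \define{propagator} is a family of operators $\Uu(t,\sigma)$ on $L^2(\Nn)$, bounded uniformly in $\sigma\in[0,t]$ and $\hbar$, such that
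\[
 \Uu(t,t)=1,\qquad \kappa\,\partial_\sigma\Uu(t,\sigma)\psi=-\Uu(t,\sigma)P(\sigma)\psi\quad\text{for }\psi\in C_c^\infty .
\]
If $P$ is independent of time, any self-adjoint extension of it provides a propagator.

Choose a moving chart, and an initial condition for which $\gamma$ is nondegenerate. Let $\Tt$ be the identity in the Dirichlet case. In the Robin case, let $\Tt$ be the unitary operator with kernel $(2\pi\hbar)^{-n/2}e^{if_y(q)/\hbar}$. Let $\tilde U_\gamma$ be $e^{iS/\hbar}$ times a smooth function with asymptotic series $e^{-iS/\hbar}U_\gamma$, as given by Borel's lemma. Let $\Vv$ be the operator with kernel $(2\pi\hbar)^{-n/2}\chi(w)\,\tilde U_\gamma(t,w)$. Here $\chi$ is a cutoff with small support that equals $1$ near the boundary values of $\gamma$.

\begin{thm}[The true asymptotics]\label{AsympThm}
There are a neighborhood $\Omega$ of $z(0)$ and an eighth root of unity $c$ such that
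\[ \bigl\|\Uu(t,0)\psi_\hbar-c\,\Vv\,\Tt^{-1}\psi_\hbar\bigr\|_{L^2}=O(\hbar^\infty)\]
for every bounded family $\psi_\hbar\in L^2$ that is microlocalized in a compact subset of $\Omega$.
\end{thm}

Every classical path is covered, and nothing is assumed at infinity. The localization is needed: for $C(q)=q^4$ on $\RR$, the kernel of the full propagator is nowhere $C^1$ \cite{Yaj}.

\section{Proofs of the Lemmas}\label{lemmas}

\subsection{Proof of Lemma \ref{Glemma}}

At time $t$ we have $X=\binom{1}{\partial_{q_1}^2S}$ and $Y=\binom01$, so $XY\tp-YX\tp=J$. This identity holds at all times because $M$ is symplectic. Hence the columns of $G(\cdot,\sigma)$ are Jacobi fields away from $\sigma$, and $G(\cdot,\sigma)$ jumps by $J$ at $\sigma$. The columns of $X(0)$ lie in $\ell$, and the upper block of $Y(t)$ is zero. This gives existence in (i), and nondegeneracy gives uniqueness.

If $f=(f_1,0)$, the equation in (i) reads
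\[
 \eta=a\dot\xi+b\xi,\qquad -\frac d{d\tau}(a\dot\xi+b\xi)+b\tp\dot\xi+(\partial_q^2L)\,\xi=f_1 .
\]
The operator on the left of the second equation is the Hessian of the action, so $G_0$ is its Green's function. A Jacobi field satisfies $R\zeta=(\xi,\dot\xi)$, which gives \eqref{edge} off the diagonal. As $\tau$ increases through $\sigma$, the matrix $RGR\tp$ jumps by $RJR\tp$. The upper left block of this jump is $0$, and the lower left block is $-a^{-1}$. So $G_0$ is continuous, and $\partial_\tau G_0$ jumps by $+a^{-1}$ as $\sigma$ increases through $\tau$. This accounts for the $\delta$-function. \qed

\subsection{Proof of Lemma \ref{Dlemma}}\label{Dproof}

Differentiate the Jacobi equations for $G(\cdot,\sigma)$ and $m$. Their boundary conditions and the jump $J$ do not depend on $w$. So Lemma~\ref{Glemma}(i) gives the first two formulas.

The form $\frac12S''(x,x)$ is the Hamilton function of the linearized system. It is the critical value of $\int(\eta\cdot\dot\xi-\frac12H''(\zeta,\zeta))\,d\tau$, with boundary conditions and boundary terms independent of $w$, and the critical point is $m$. Only $H''$ depends on $w$, which gives the third formula.

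For the last formula, let $X_0(\tau)=\partial z(\tau)/\partial y^*$ at fixed $y$, and let $\Xi$ be the upper block of $X_0(t)$. Then $\rho^{-2}=|\det\Xi|$ and $X=X_0\Xi^{-1}$. Since $X_0(0)$ is constant,
\[ \partial X_0(t)=\int_0^tM(t,s)J\,T(s)X_0(s)\,ds .\]
The upper $n$ rows of $M(t,s)J=JM(s,t)\tp$ form $Y(s)\tp$. Hence $\partial\log|\det\Xi|=\int\tr(Y\tp TX)\,ds$. Finally, $\tr(Y\tp TX)=-\tr(TG(s,s))$ by \eqref{Gdef}. \qed

\section{Proof of the Main Theorem}\label{mainproof}

We first sum the clusters, which turns the Lagrangian diagrams into phase-space diagrams without $\delta$-functions. We then differentiate the phase-space diagrams in $w$ and in $t$.

\subsection{Feynman rules in phase space}

Let $H_{\le2}(\tau,\zeta)$ be the Taylor polynomial of degree two of $H$ at $z(\tau)$. Define the Taylor series $I$ and the functional $F$ by
\[
 I(\tau,\zeta)=H_\kappa\bigl(\tau,z(\tau)+\zeta\bigr)-H_{\le2}(\tau,\zeta),\qquad
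 F=\exp\Bigl(\frac1\kappa\int_0^tI\bigl(\tau,\zeta(\tau)\bigr)\,d\tau\Bigr).
\]
Give $\zeta$ and $x$ degree $1$, and $\kappa$ degree $2$. Apart from the scalar $H_1(\tau,z(\tau))$, every term of $I/\kappa$ has positive degree. Once this scalar is exponentiated, all the series below have finitely many terms in each degree.

For a monomial in the variables $\zeta(\tau)$, let $\langle\,\cdot\,\rangle_m$ be the sum over all partial pairings of its factors. Each pair is replaced by $\kappa G$, and each unpaired factor by $m$. Equivalently, $\langle F\rangle_m=(e^{\kappa\Delta_G/2}F)(m)$, where $\Delta_G$ is the second functional derivative contracted with $G$. Define
\begin{equation}\label{Uph}
 U^\ph=\rho\,e^{-S/\kappa}\langle F\rangle_0 .
\end{equation}
Then $\kappa\log\langle F\rangle_0$ is the sum of the connected diagrams with vertices $\partial_z^kH_j$ and edges $G$.

\subsection{Summing the clusters}\label{clusters}

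We prove that $U_\gamma=U^\ph$. The coefficients of both logarithms are polynomials in $\Lambda$, so we may assume $\Lambda>0$.

Let $I_L(\tau,\xi,u)$ be the Taylor series of $-L_\kappa(\tau,\dot\gamma+u,\gamma+\xi)$, minus the Taylor polynomial of degree two of $-L$. The sum of all diagrams, connected or not, is obtained from $\exp(\kappa^{-1}\int I_L\,d\tau)$ by pairing all factors with $\kappa$ times \eqref{edge}.

Carry out the pairings by $\delta$-functions first. Definition~\ref{rules} is multiplicative over clusters. So by the exponential formula, the result is $\exp(\kappa^{-1}\int W\,d\tau)$, where $W(\tau,\xi,u)$ is the sum of all clusters with their unpaired factors. A cluster with $\lambda$ loops carries the factor $(\kappa\Lambda)^\lambda=\epsilon^\lambda$. Applying the exponential formula again, at a single time, gives
\begin{equation}\label{Wdef}
 e^{W/\epsilon}=\exp\Bigl(\frac\epsilon2\,a^{-1}(\partial_u,\partial_u)\Bigr)\,e^{I_L/\epsilon}.
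\end{equation}
The remaining pairings use $\kappa RGR\tp$, with $\Theta(0)=\frac12$ inside a cluster. Therefore
\begin{equation}\label{allgraphs}
 \exp\Bigl(\sum_{\Gamma\text{ connected}}\frac{\kappa^{o(\Gamma)-1}\Ff_\gamma(\Gamma)}{|\Aut\Gamma|}\Bigr)
 =\Bigl\langle\exp\Bigl(\frac1\kappa\int_0^tW\bigl(\tau,R(\tau)\zeta(\tau)\bigr)\,d\tau\Bigr)\Bigr\rangle_0 .
\end{equation}

To identify $W$, fix $\tau$, let $v=v(z)$ be the velocity at $z=(q,p)$, and consider
\[
 Z(z,\zeta)=\Lambda^{-n/2}\int^\formal\exp\frac1\epsilon\Bigl((p+\eta)\cdot(v+u)-L_\kappa(\tau,v+u,q+\xi)\Bigr)\,du .
\]
Here the terms of degree at most two in $(\zeta,u)$ that come from $p\cdot v-L$ are kept in the exponent, and the others are expanded. Each term is a Gaussian integral, so we may differentiate under the integral sign. The integrand depends only on $z+\zeta$ and $v(z)+u$. Hence $\partial_z-\partial_\zeta$ turns it into a $u$-derivative, whose integral is zero. It follows that $Z(z,\zeta)$ is the Taylor series at $z$ of $Z(\cdot,0)$, which is $e^{H_\kappa/\epsilon}$ by \eqref{Fourier}.

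On the other hand, the Legendre transform of the quadratic Taylor polynomial of $L$ is $H_{\le2}$. So the terms kept in the exponent are
\[ H_{\le2}(\zeta)-\tfrac12a(u-u_\zeta,u-u_\zeta),\qquad\text{where }(\xi,u_\zeta)=R\zeta .\]
Together with \eqref{Wdef}, this gives $Z=|\det a|^{-1/2}\exp\bigl((H_{\le2}(\zeta)+W(R\zeta))/\epsilon\bigr)$. Comparing the two expressions for $Z$,
\[ W(\tau,R\zeta)=I(\tau,\zeta)+\frac\epsilon2\log|\det a| .\]
Substitute this in \eqref{allgraphs}. The logarithm cancels the third term of \eqref{Vdef}, and $U_\gamma=U^\ph$.

The rest of this section uses only the smoothness of $H$ and the nondegeneracy of the path. So $U^\ph$ solves Schr\"odinger's equation even for Hamiltonians that have no Lagrangian.

\subsection{Moving the endpoints}\label{endpoints}

Set
\[
 \Psi^0=\rho\,e^{-S''(x,x)/2\kappa},\qquad \Psi(w,x)=e^{-(S+S'x)/\kappa}\,\Psi^0\,\langle F\rangle_m .
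\]
We claim that $\Psi(w,x)$ is the Taylor series in $x$ of $U^\ph(w+x)$. Since $\Psi(w,0)=U^\ph(w)$, it suffices to prove $\partial\Psi/\partial w^k=\partial\Psi/\partial x^k$. This is the flatness condition familiar from formal geometry.

Use the notation of Lemma~\ref{Dlemma}, with $\partial=\partial/\partial w^k$. Put $Q=\frac12\int T(\zeta,\zeta)\,ds$, and let $D_\phi$ be the derivative of a functional in the direction $\phi$. Sort the pairings in $\langle QF\rangle_m$ according to whether zero, one or two factors of $Q$ are paired with factors of $F$. By the first two formulas of Lemma~\ref{Dlemma},
\[
 \langle QF\rangle_m=\langle Q\rangle_m\langle F\rangle_m+\kappa\langle D_{\partial m}F\rangle_m+\frac{\kappa^2}2\langle\Delta_{\partial G}F\rangle_m .
\]
By the last two formulas, $\langle Q\rangle_m=\kappa\,\partial\log\Psi^0$. Hence the product rule gives
\[ \partial\bigl(\Psi^0\langle F\rangle_m\bigr)=\Psi^0\bigl\langle\partial F+\kappa^{-1}QF\bigr\rangle_m .\]
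The definition of $I$ gives $\partial I=D_\phi I-\frac12T(\zeta,\zeta)$, so $\partial F+\kappa^{-1}QF=D_\phi F$. Since $\partial m/\partial x^k=\phi$,
\[ \partial\bigl(\Psi^0\langle F\rangle_m\bigr)=\Psi^0\,\frac{\partial}{\partial x^k}\langle F\rangle_m .\]
Finally, $\partial(S+S'x)=\frac\partial{\partial x^k}\bigl(S'x+\frac12S''(x,x)\bigr)$. This proves the claim.

\subsection{The time derivative}\label{time}

Let $\hat\zeta=(x_1,-\kappa\partial_{x_1})$ and $\hat\zeta(\tau)=M(\tau,t)\hat\zeta$. Let $\hat I(\tau)$ be $I(\tau,\hat\zeta(\tau))$ with all monomials symmetrized. Define the Dyson series
\[
 E(t)=\sum_{k\ge0}\kappa^{-k}\int_{t>\tau_1>\dots>\tau_k>0}\hat I(\tau_1)\cdots\hat I(\tau_k)\,d\tau_1\cdots d\tau_k .
\]
We first show that
\begin{equation}\label{Dyson}
 \Psi^0\langle F\rangle_m=E\,\Psi^0 .
\end{equation}
We have $(\Psi^0)^{-1}\hat\zeta(\tau)\Psi^0=m(\tau)-\kappa Y(\tau)\partial_{x_1}$. Indeed, this holds at $\tau=t$, and both sides solve the Jacobi equation. Take times $\tau_1>\dots>\tau_k$ and covectors $\omega_1,\dots,\omega_k$. Put $\alpha_j=\omega_j\cdot m(\tau_j)$ and $\beta_j=-\kappa\,\omega_j\cdot Y(\tau_j)\partial_{x_1}$. Since $\partial m/\partial x_1=X$,
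\[
 [\beta_i,\alpha_j]=-\kappa\,\omega_i\tp Y(\tau_i)X(\tau_j)\tp\omega_j=\kappa\,\omega_i\tp G(\tau_i,\tau_j)\,\omega_j\qquad(i\le j).
\]
The case $i=j$ uses $\Theta(0)=\frac12$. The Baker--Campbell--Hausdorff formula now gives
\begin{equation}\label{Wick}
 (\Psi^0)^{-1}e^{\omega_1\cdot\hat\zeta(\tau_1)}\cdots e^{\omega_k\cdot\hat\zeta(\tau_k)}\Psi^0
 =\exp\Bigl(\sum_j\alpha_j+\frac\kappa2\sum_{i,j}\omega_i\tp G(\tau_i,\tau_j)\,\omega_j\Bigr).
\end{equation}
The right side is $\langle\prod_je^{\omega_j\cdot\zeta(\tau_j)}\rangle_m$. The exponentials on the left generate the symmetrized monomials. Taking coefficients and integrating over the times proves \eqref{Dyson}.

Let $D$ be the derivative in $t$ with $z(0)$ and $x$ held fixed. On functions of $(t,w)$ it is $\partial_t+\dot q\cdot\partial_{q_1}$. Let $\hat K$ be the symmetrized operator $\frac12H''(\hat\zeta,\hat\zeta)$, with $H''$ evaluated at time $t$. Then
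\begin{equation}\label{quadratic}
 \kappa D\Psi^0=\hat K\Psi^0 .
\end{equation}
To see this, note that by \eqref{Wick} with $k=1$ the right side is $\Psi^0$ times
\[ \tfrac12H''\bigl(m(t),m(t)\bigr)-\tfrac\kappa2\tr\bigl(Y\tp H''X\bigr)(t).\]
The first term is $-\frac12DS''(x,x)$, by the Hamilton--Jacobi equation of the linearized system. The second is $\kappa D\log\rho$, because $D\Xi=(Y\tp H''X_0)(t)$ in the notation of Section~\ref{Dproof}.

Next, $DM(\tau,t)=-M(\tau,t)JH''$ and $[\hat K,\hat\zeta]=-\kappa JH''\hat\zeta$. So $\kappa D\hat\zeta(\tau)=[\hat K,\hat\zeta(\tau)]$, and therefore
\begin{equation}\label{DE}
 \kappa DE=[\hat K,E]+\hat I(t)E .
\end{equation}
By \eqref{Dyson}, $U^\ph=e^{-S/\kappa}(E\Psi^0)|_{x=0}$. Using $DS=p\cdot\dot q-H$ with \eqref{quadratic} and \eqref{DE},
\[
 \kappa DU^\ph=e^{-S/\kappa}\Bigl[\bigl(H-p\cdot\dot q+\hat K+\hat I(t)\bigr)E\Psi^0\Bigr]_{x=0}.
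\]
By Section~\ref{endpoints},
\[
 \kappa\,\partial_{q_1}U^\ph=e^{-S/\kappa}\Bigl[(-p+\kappa\partial_{x_1})E\Psi^0\Bigr]_{x=0}.
\]
Subtract $\dot q=\partial_pH$ times the second equation from the first. We may also add the term $\partial_qH\cdot x_1$, which vanishes at $x=0$. The result is
\[
 \kappa\,\partial_tU^\ph=e^{-S/\kappa}\Bigl[\bigl(H+H'\cdot\hat\zeta+\hat K+\hat I(t)\bigr)E\Psi^0\Bigr]_{x=0}.
\]
The operator in parentheses is the symmetrized Taylor series of $H_\kappa(t,z(t)+\hat\zeta)$. By Section~\ref{endpoints} again, $e^{-S/\kappa}E\Psi^0|_{x_0=0}$ is the Taylor series of $e^{p\cdot x_1/\kappa}U^\ph(y,q_1+x_1)$. So the right side is \eqref{Weyl}, and Theorem~\ref{MainThm} follows. \qed

\section{Proof of Theorem \ref{DivThm}}\label{divproof}

\subsection{The recursion}

A connected diagram of order $j\geq1$ that contains a vertex of weight $j$ is a tree whose other vertices are at least trivalent. It is therefore a single isolated vertex. So by \eqref{Hdef}, $H_j$ equals $-L_j$ plus an expression in $L_0,\dots,L_{j-1}$ that is polynomial in $\Lambda$. This recursion proves (i).

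If $H_\kappa$ is independent of $\Lambda$, so is $U_\gamma=U^\ph$. Conversely, suppose that $H_j$ is the first coefficient that depends on $\Lambda$. By the same observation, applied to \eqref{Uph}, the coefficient of $\kappa^j$ in $V_\gamma$ is $\int H_j(\tau,z(\tau))\,d\tau$ plus terms independent of $\Lambda$. Short paths from any initial point are nondegenerate for the Dirichlet condition, because $\partial q(t)/\partial p(0)=t\,a^{-1}+O(t^2)$. For a suitable short path the integral depends on $\Lambda$. This proves (ii).

For a measure, $H_\kappa$ depends on $\kappa$ and $\Lambda$ only through $\epsilon$. It is therefore independent of $\Lambda$ exactly when it equals $H$. The recursion gives a unique solution $\mu$, beginning with $\mu_0=|\det a|^{1/2}$.

To compute $\mu_1$, put $r_i=L_{ijj}$. Then $\partial_i\log\mu_0=\frac12r_i$ and $\partial_i\partial_j\log\mu_0=\frac12(L_{ijkk}-L_{ikl}L_{jkl})$. Among the diagrams of order two, those with two loops contribute $-\frac18L_{iijj}+\frac18r_ir_i+\frac1{12}L_{ijk}L_{ijk}$. Those with one loop contribute $\frac14(L_{iijj}-L_{ijk}L_{ijk})-\frac14r_ir_i$. The trees contribute $\frac18r_ir_i+\mu_1$. Setting the sum equal to zero gives \eqref{mu}, and proves (iii).

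\subsection{Rigidity}

If $L$ is quadratic in $v$, then $\mu=|\det a|^{1/2}$ is independent of $v$ and of $\epsilon$. For the converses we fix $(\tau,q)$.

If $\mu$ is independent of $v$, then so is $\det a$. By the theorem of J\"orgens, Calabi and Pogorelov \cite{Pog}, a smooth convex function on $\RR^n$ with constant positive Hessian determinant is a quadratic polynomial. This proves (iv).

Now assume the hypotheses of (v), and suppose that $\mu=\mu_0$. The equation $\mu_1=0$ is a fourth-order quasilinear equation for $L$, with analytic coefficients and principal symbol proportional to $a^{-1}(\omega,\omega)^2$. Smooth solutions of analytic elliptic equations are real-analytic \cite{Mor}, so $L$ is real-analytic in $v$.

We next turn the formal identity $H_\kappa=H$ into an exact one. Translating $v$ and adding an affine function to $L$ preserve the hypotheses. So we may move any given velocity to $0$, and assume that $L$ and $\partial_vL$ vanish there. Put
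\[ \mathcal A(r)=\int_{L\le r}\mu_0\,dv .\]
The function $L$ is proper and has no critical point other than $0$, so $\mathcal A$ is analytic on $(0,\infty)$. By the analytic Morse lemma, $r^{-n/2}\mathcal A(r)$ is also analytic at $r=0$. The Taylor coefficients of this function are, up to nonzero constants, the coefficients of the Laplace expansion of $\int e^{-L/\epsilon}\mu_0\,dv$. The identity $H_\kappa=H$ says that this expansion is $(2\pi\epsilon)^{n/2}$, with no higher terms. Hence $\mathcal A(r)$ is a constant multiple of $r^{n/2}$ for all $r>0$, and
\[ \int_{\RR^n} e^{-sL}\mu_0\,dv=(2\pi/s)^{n/2}\qquad(s>0).\]
Applying the same argument at every other velocity gives
\begin{equation}\label{exact}
 \int_{\RR^n}e^{s\,p\cdot v}\,d\nu_s=e^{sH(p)}\quad(p\in\RR^n,\ s>0),\qquad
 d\nu_s=\Bigl(\frac s{2\pi}\Bigr)^{n/2}e^{-sL}\mu_0\,dv .
\end{equation}

With our normalization, $H$ and $\partial_pH$ vanish at $p=0$. Differentiating \eqref{exact} there along a unit vector $\omega$ gives
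\[ \int(s\,\omega\cdot v)^k\,d\nu_s=s\,\partial_\omega^kH(0)\qquad(k=2,3).\]
Use this with $k=3$ at $2s$ and with $k=2$ at $s$. Since $d\nu_{2s}=2^{n/2}e^{-sL}\,d\nu_s$, we obtain
\[
 2s\,\bigl|\partial_\omega^3H(0)\bigr|\le2^{3+n/2}\,\Bigl(\sup_v\,s|v|\,e^{-sL(v)}\Bigr)\,s\,\partial_\omega^2H(0).
\]
For every $\beta>0$ there is a constant $C_\beta$ with $L\ge\beta|v|-C_\beta$. The supremum is then at most $e^{sC_\beta}/\beta$, so it tends to $0$ as $s\to0$. Thus $\partial_\omega^3H(0)=0$. The direction and the chosen velocity were arbitrary, so $H$ is quadratic in $p$, and $L$ is quadratic in $v$. \qed

\section{Proof of Theorem \ref{SliceThm}}\label{sliceproof}

Put $h=t/N=1/\Lambda$. Fourier inversion and Fubini's theorem hold for formal integrals, since they hold for the oscillatory integrals that these expand. Inverting \eqref{Fourier} gives
\[ \Lambda^{n/2}e^{-L_\kappa/\epsilon}=\int^\formal e^{(H_\kappa-p\cdot v)/\epsilon}\,dp .\]
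Insert this in each factor of \eqref{sliced}, and write $\bar z^j=(\frac12(q^j+q^{j-1}),\bar p^j)$. Then
\[
 U^N=\int^\formal\exp\Bigl(-\frac1\kappa\sum_{j=1}^N\bigl(\bar p^j\cdot(q^j-q^{j-1})-h\,H_\kappa(\tau_j,\bar z^j)\bigr)\Bigr)\prod_{j=1}^Nd\bar p^j\prod_{j=1}^{N-1}dq^j .
\]
By Theorem~\ref{DivThm}(ii), $H_\kappa$ does not depend on $N$.

The critical points of the leading part of the exponent are the solutions of the midpoint scheme
\[
 z^j-z^{j-1}=hJH'(\tau_j,\bar z^j),\qquad \bar z^j=\tfrac12(z^j+z^{j-1}).
\]
Here $z^j=(q^j,p^j)$, and $p^{j-1},p^j$ are $\bar p^j\pm\frac h2\partial_qH(\tau_j,\bar z^j)$. The scheme converges to the Hamiltonian flow, together with its derivatives in the initial point. By nondegeneracy, for large $N$ it has a nondegenerate solution with the given endpoints, converging to $z(\tau)$. The critical values converge to $S$, and $\rho_N=|\det\partial q^N/\partial p^0|^{-1/2}$ converges to $\rho$.

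Consider next the Gaussian factor. Let $s_j(q^{j-1},q^j)$ be $h$ times the $j$th summand in \eqref{sliced}, with $L$ in place of $L_\kappa$. Let $\mathcal H$ be the Hessian of $\sum s_j$ in the interior variables. Integrating over the $\bar p^j$ first shows that the Gaussian factor is
\[ |\det\mathcal H|^{-1/2}\prod_j|\det(a_j/h)|^{1/2},\]
where $a_j$ is the value of $a$ in step $j$. The Hessian $\mathcal H$ is block tridiagonal, and eliminating the interior variables gives
\[ \prod_j\bigl|\det\partial_{q^{j-1}}\partial_{q^j}s_j\bigr|=\rho_N^2\,|\det\mathcal H| .\]
Moreover, $-h\,\partial_{q^{j-1}}\partial_{q^j}s_j$ equals $a_j$, plus $h$ times a bounded antisymmetric matrix, plus $O(h^2)$. The product of $a_j^{-1}$ with an antisymmetric matrix has trace zero. So the determinant is $(1+O(h^2))\det a_j$, and the Gaussian factor is $\rho_N(1+O(h))$.

It remains to treat the diagrams. A vertex of weight $j$ is $h\,\partial_z^kH_j(\tau_i,\bar z^i)$, summed over the step $i$. An edge is the covariance $G^N(i,l)$ of the fluctuations of $\bar z^i$ and $\bar z^l$. For a covector $\omega$, the vectors $G^N(i,l)\omega$ are the midpoints of the solution of the linearized scheme that has zero boundary values and an extra increment $J\omega$ in step $l$. Comparing with Lemma~\ref{Glemma}(i), and using nondegeneracy, we find $G^N(i,l)-G(\tau_i,\tau_l)\to0$ uniformly. This includes $i=l$: there the midpoint is the mean of the values before and after the increment, in agreement with $\Theta(0)=\frac12$.

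Up to a vanishing error, each diagram is therefore a Riemann sum for the corresponding diagram of \eqref{Uph}. The integrand is bounded, and is continuous where the vertices have distinct times. So the sums converge, and Section~\ref{clusters} completes the proof. \qed

\section{Proofs of Theorems \ref{AsympThm} and \ref{MfdThm}}\label{asympproof}

We work in a moving chart. Wave packets are $O(\hbar^\infty)$ away from their centers, so we suppress the cutoffs that transfer them between $\Nn$ and $\RR^n$. All estimates are uniform over the paths that start in a small neighborhood $\Omega$ of the given initial point.

\subsection{Propagating a wave packet}

For $z=(q,p)$, define the unitary operator
\[ (\Ww_z\varphi)(q')=\hbar^{-n/4}e^{ip\cdot(q'-q)/\hbar}\,\varphi\bigl((q'-q)/\sqrt\hbar\bigr).\]
We use two standard facts.

First, for Schwartz $\varphi$, the function $P\Ww_z\varphi$ has an expansion in $L^2$ in powers of $\sqrt\hbar$. It is obtained by substituting $\hat\zeta=\sqrt\hbar\,(x,-i\partial_x)$ in the symmetrized Taylor series at $z$ of the symbol of $P$, applying the result to $\varphi$, and then applying $\Ww_z$ \cite{CR}.

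Second, the propagator of a real quadratic Hamiltonian is a metaplectic operator, and so preserves Schwartz space. A metaplectic operator whose symplectic matrix has a generating function $\frac12\Sigma(x,x)$, where $x=(x_0,x_1)$, has kernel
\[ c\,(2\pi)^{-n/2}\,|\det\partial_{x_0}\partial_{x_1}\tfrac12\Sigma|^{1/2}\,e^{i\Sigma(x,x)/2},\qquad c^8=1 ;\]
see \cite[Chapter 4]{Fol}.

Let $\varphi$ be the normalized standard Gaussian. For a path with initial point $z=z(0)$, put $\psi_z=\Tt\Ww_{(y,y^*)}\varphi$. A change of variables gives
\[ \psi_z=e^{if_y(q(0))/\hbar}\,\Ww_{z(0)}\Tt_1\varphi ,\]
where $\Tt_1$ is $\Tt$ with $\hbar=1$. Let $S_\tau$ be the expression in \eqref{Sdef} with the integral taken up to time $\tau$. By Hamilton's equations and the first fact,
\[
 (\kappa\partial_\tau-P)\,e^{iS_\tau/\hbar}\Ww_{z(\tau)}\varphi_\tau\sim
 e^{iS_\tau/\hbar}\Ww_{z(\tau)}\bigl(\kappa\partial_\tau-\hat K-\hat I\bigr)\varphi_\tau
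\]
for any smooth family $\varphi_\tau$ of Schwartz functions. Here $\hat K$ and $\hat I$ are the operators of Section~\ref{time} for the final time $\tau$, in the rescaled variable.

Let $\Qq(\tau)$ be the propagator of $\hat K$; it is independent of $\hbar$. The series $E(\tau)$ and the identity \eqref{DE} make sense for every $\tau$, whether or not the path is nondegenerate up to that time. So $\varphi_\tau=E(\tau)\Qq(\tau)\Tt_1\varphi$ is a formal solution of $(\kappa\partial_\tau-\hat K-\hat I)\varphi_\tau=0$. Truncating it gives approximate solutions $\psi(\tau)$, with $\psi(0)=\psi_z$ and errors of arbitrarily high order. The definition of a propagator gives
\[
 \psi(t)-\Uu(t,0)\psi(0)=\kappa^{-1}\int_0^t\Uu(t,\sigma)(\kappa\partial_\sigma-P)\psi(\sigma)\,d\sigma ,
\]
so these approximate solutions are asymptotic to the true one.

Up to an eighth root of unity, $\Qq(t)\Tt_1$ is the metaplectic operator with generating function $\frac12S''(x,x)$. Its kernel is therefore $c\,(2\pi)^{-n/2}\Psi^0(\sqrt\hbar\,x)$. The constant $c$ is the same throughout $\Omega$, by continuity. We conclude that, in $L^2(dx_1)$,
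\begin{equation}\label{truepacket}
 \Ww_{z(t)}^{-1}\,\Uu(t,0)\psi_z\sim c\,(2\pi)^{-n/2}\,e^{iS/\hbar}\int(E\Psi^0)(\sqrt\hbar\,x)\,\varphi(x_0)\,dx_0 .
\end{equation}

\subsection{Comparison with the diagrams}\label{compare}

Since $S'=(-y^*,p(t))$, rescaling the kernel of $\Vv$ gives
\begin{equation}\label{modelpacket}
 \Ww_{z(t)}^{-1}\,\Vv\,\Tt^{-1}\psi_z=(2\pi)^{-n/2}\int e^{-iS'x/\sqrt\hbar}\,(\chi\tilde U_\gamma)(w+\sqrt\hbar\,x)\,\varphi(x_0)\,dx_0 .
\end{equation}
By Sections~\ref{clusters} and~\ref{endpoints} and equation \eqref{Dyson}, the Taylor expansion of the integrand is $e^{iS/\hbar}(E\Psi^0)(\sqrt\hbar\,x)\varphi(x_0)$. We check that it can be integrated to an expansion in $L^2(dx_1)$.

Insert a smooth cutoff to $|x_0|\le\hbar^{-1/24}$. This changes \eqref{modelpacket} by $O(\hbar^\infty)$ pointwise, and hence in $L^2$, because its support has radius $O(\hbar^{-1/2})$. Where $|x_1|\le\hbar^{-1/12}$, the part of the phase beyond the quadratic terms is $O(\hbar^{1/4})$. Taylor's formula then gives remainders of arbitrarily high order.

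Where $|x_1|\ge\hbar^{-1/12}$, the $x_0$-gradient of the phase is bounded below by a constant times $|x_1|$. This holds because $\partial_y\partial_{q_1}S$ is invertible and $\chi$ has small support. The higher $x_0$-derivatives are bounded, so integration by parts gives $O(|x_1|^{-\infty})$. Each term of the expansion is a Schwartz function of $x_1$, and is also negligible in this region.

Comparing with \eqref{truepacket}, we obtain $(\Uu(t,0)-c\,\Vv\Tt^{-1})\psi_z=O(\hbar^\infty)$ uniformly for $z\in\Omega$. The $\psi_z$ are Gaussian coherent states, and they resolve the identity. So a bounded family microlocalized in a compact subset of $\Omega$ satisfies
\[ \psi_\hbar=(2\pi\hbar)^{-n}\int_\Omega\langle\psi_z,\psi_\hbar\rangle\,\psi_z\,dz+O(\hbar^\infty)\quad\text{in }L^2 .\]
The norms of $\Uu(t,0)$ and $\Vv$ are $O(1)$ and $O(\hbar^{-n/2})$. Theorem~\ref{AsympThm} follows. \qed

\subsection{Changes of chart and the canonical quantization}\label{canonical}

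We prove Theorem~\ref{MfdThm}. Given a quantization and a path, cut off the symbol near the lift of the path and apply Borel's lemma. This gives uniformly bounded operators $P(\tau)$ with $P-P^*=O(\hbar)$, and these have a propagator.

Apply Theorem~\ref{AsympThm} in two moving charts, and express both kernels in the first chart. The action $S$ is the same for both. We obtain series $U_\gamma,U_\gamma'$ and constants $c,c'$ such that the operator associated with $cU_\gamma-c'U'_\gamma$ sends each $\psi_z$ to $O(\hbar^\infty)$. By Section~\ref{compare}, the first nonzero coefficient of this difference would give a nonzero leading term in \eqref{modelpacket} for some $z$. Hence $cU_\gamma=c'U'_\gamma$. Both series have positive leading amplitude, so $c=c'$. This proves (i).

For (ii) we define the symbol in normal coordinates, an idea used by Widom \cite{Wid}. We take the normal coordinates of the Berwald connection of $L$. Write the Euler--Lagrange equation as $\ddot q=\Phi(\tau,\dot q,q)$. At a fixed time $\tau$, consider curves $s\mapsto(q(s),v(s))$ satisfying
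\[
 \frac{d^2q}{ds^2}=\frac12\,\partial_v^2\Phi\Bigl(\frac{dq}{ds},\frac{dq}{ds}\Bigr),\qquad
 \frac{dv}{ds}=\frac12\,\partial_v\Phi\,\frac{dq}{ds}.
\]
Under a change of chart $\tilde q=\vartheta(\tau,q)$ we have
\[
 \tilde v=\vartheta_qv+\vartheta_\tau,\qquad
 \tilde\Phi=\vartheta_q\Phi+\vartheta_{qq}(v,v)+2\vartheta_{q\tau}v+\vartheta_{\tau\tau},
\]
and substitution shows that the system is invariant. For the solutions starting at $(q,v)$, the map $\frac{dq}{ds}(0)\mapsto q(1)$ has the identity as its differential at $0$. It therefore defines a chart centered at $q$. This chart is canonical up to linear changes, and it depends smoothly on $(\tau,v,q)$.

Call a quantization \define{canonical} if, for every $(\tau,v,q)$, the difference $H_\kappa-H$ computed in this chart vanishes at that point. By \eqref{change}, in any fixed chart this condition has the form
\[ H_\kappa+\sum_{k\ge2}\kappa^k\tilde D_kH_\kappa=H ,\]
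where the $\tilde D_k$ are differential operators with smooth coefficients. It has a unique solution, found order by order. By uniqueness, the solutions in different charts are compatible.

For $L=\frac12g(v,v)+B(v)-C$, the part of $\Phi$ quadratic in $v$ is given by the Christoffel symbols. So the charts above are the Riemannian normal charts. Put $\varrho=|\det g|^{1/4}$. On half-densities, $\frac12(-i\hbar\,d-B)^*(-i\hbar\,d-B)+C$ has Weyl symbol
\begin{equation}\label{Riem}
 H+\hbar^2\Bigl(\tfrac18\,\partial_i\partial_jg^{ij}+\tfrac12\,\varrho^{-1}\partial_i(g^{ij}\partial_j\varrho)\Bigr).
\end{equation}
In normal coordinates, $g^{ij}=\delta^{ij}+\frac13R_{ikjl}q^kq^l+\cdots$ and $\varrho=1-\frac1{12}R_{kl}q^kq^l+\cdots$. At the center, the two terms in parentheses are $-\frac1{24}\Scal$ and $-\frac1{12}\Scal$. Adding $\frac18\hbar^2\Scal$ cancels them, which proves (ii). \qed

One example shows that the corrections are necessary. Take a free particle in a half-plane, with coordinates $(r,s)$ in which the Cartesian coordinates are $(e^r,se^{-r})$. Then $\det g=1$, so the uncorrected Lagrangian is finite and has $H_\kappa=H$. But $\partial_i\partial_jg^{ij}=2e^{-2r}$. By Theorem~\ref{MainThm} and \eqref{Riem}, its diagrams solve Schr\"odinger's equation for $-\frac12\hbar^2\Delta-\frac14\hbar^2e^{-2r}$, and not for the free Hamiltonian. So when products of distributions are evaluated by Definition~\ref{rules}, the invariance under volume-preserving changes stated in \cite{JF2} holds only after a counterterm is added. This is the phenomenon found by Gervais and Jevicki \cite{GJ}.

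\begin{thebibliography}{99}

\bibitem{BCN} F.~Bastianelli, O.~Corradini and P.~van Nieuwenhuizen, Dimensional regularization of nonlinear sigma models on a finite time interval, arXiv:hep-th/0008045.

\bibitem{Ber} F.~A. Berezin, Non-Wiener functional integrals, \emph{Theor. Math. Phys.} 6 (1971).

\bibitem{BPSN} J.~de Boer, B.~Peeters, K.~Skenderis and P.~van Nieuwenhuizen, Loop calculations in quantum-mechanical non-linear sigma models, arXiv:hep-th/9504097.

\bibitem{Cah} K.~Cahill, Path integrals for actions that are not quadratic in their time derivatives, arXiv:1501.00473.

\bibitem{CR} M.~Combescure and D.~Robert, Semiclassical spreading of quantum wave packets and applications near unstable fixed points of the classical flow, \emph{Asymptot. Anal.} 14 (1997), 377--404.

\bibitem{Dan} H.~E. Daniels, Exact saddlepoint approximations, \emph{Biometrika} 67 (1980), 59--63.

\bibitem{DWM} C.~DeWitt-Morette, The semiclassical expansion, \emph{Ann. Physics} 97 (1976), 367--399.

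\bibitem{Fel} J.~Feldbrugge, Real-time path integral resurgence: which classical path contributes?, arXiv:2611.12510.

\bibitem{Fol} G.~B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University Press, 1989.

\bibitem{GJ} J.-L. Gervais and A.~Jevicki, Point canonical transformations in the path integral, \emph{Nucl. Phys. B} 110 (1976), 93--112.

\bibitem{Hag} G.~A. Hagedorn, Semiclassical quantum mechanics III, \emph{Ann. Physics} 135 (1981), 58--70.

\bibitem{JF1} T.~Johnson-Freyd, Feynman-diagrammatic description of the asymptotics of the time evolution operator in quantum mechanics, arXiv:1003.1156.

\bibitem{JF2} T.~Johnson-Freyd, The formal path integral and quantum mechanics, arXiv:1004.4305.

\bibitem{KC} H.~Kleinert and A.~Chervyakov, Rules for integrals over products of distributions from coordinate independence of path integrals, arXiv:quant-ph/0002067.

\bibitem{KO} M.~Kontsevich and A.~Odesskii, When the Fourier transform is one loop exact?, arXiv:2306.02178.

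\bibitem{LY} T.~D. Lee and C.~N. Yang, Theory of charged vector mesons interacting with the electromagnetic field, \emph{Phys. Rev.} 128 (1962), 885--898.

\bibitem{MF} V.~P. Maslov and M.~V. Fedoriuk, \emph{Semi-Classical Approximation in Quantum Mechanics}, Reidel, 1981.

\bibitem{Miz} M.~M. Mizrahi, On the semiclassical expansion in quantum mechanics for arbitrary Hamiltonians, \emph{J. Math. Phys.} 18 (1977).

\bibitem{Mor} C.~B. Morrey, On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations I, \emph{Amer. J. Math.} 80 (1958), 198--218.

\bibitem{Pog} A.~V. Pogorelov, On the improper convex affine hyperspheres, \emph{Geom. Dedicata} 1 (1972), 33--46.

\bibitem{Wid} H.~Widom, A complete symbolic calculus for pseudodifferential operators, \emph{Bull. Sci. Math.} 104 (1980), 19--63.

\bibitem{Yaj} K.~Yajima, Smoothness and non-smoothness of the fundamental solution of time dependent Schr\"odinger equations, \emph{Comm. Math. Phys.} 181 (1996), 605--629.

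\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
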